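\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[The general theta transformation without residues]{The general theta transformation formula and its analogues without residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification.} Primary 11M06, Secondary 33C15.\\
\textit{Keywords and phrases.} Riemann $\Xi$-function, theta transformation formula, Fourier inversion, M\"untz's formula.}

\begin{abstract}
A.~Dixit expressed both sides of the general theta transformation formula as an integral of the Riemann $\Xi$-function against a confluent hypergeometric function. We give a short proof of this theorem. A Gaussian is written as a superposition of the powers $x^{-s}$ with $\re s=\frac12$, and the operation ``sum minus integral'' turns each power into $\zeta(s)$. No contour is moved, and no asymptotic formula for a special function is needed. The same argument gives Dixit's generalizations of formulas of Hardy, Ferrar and Ramanujan.
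\end{abstract}
\maketitle

\section{Introduction}
Let $\alpha$ and $\beta$ be positive with $\alpha\beta=1$. Jacobi's transformation of the theta function states that
\begin{equation}\label{jacobi}
\sqrt{\alpha}\bigg(\frac{1}{2\alpha}-\sum_{n=1}^{\infty}e^{-\pi\alpha^2n^2}\bigg)=\sqrt{\beta}\bigg(\frac{1}{2\beta}-\sum_{n=1}^{\infty}e^{-\pi\beta^2n^2}\bigg).
\end{equation}
The common value is $\frac{2}{\pi}\int_0^\infty\Xi(t/2)(1+t^2)^{-1}\cos(\frac12t\log\alpha)\,dt$ \cite[\S2.16]{titch}, where
\begin{equation*}
\Xi(t):=\xi(\tfrac12+it),\qquad \xi(w):=\tfrac12w(w-1)\pi^{-w/2}\Gamma(\tfrac w2)\zeta(w).
\end{equation*}
Formula \eqref{jacobi} has a classical extension containing a second variable $z$, and Dixit \cite{dixit} discovered the $\Xi$-integral that belongs to it. Following him, put
\begin{align*}
\rho(\alpha,z,w)&:=\alpha^{\frac12-w}e^{-\frac{z^2}{8}}\,{}_1F_1\Big(\frac{1-w}{2};\frac12;\frac{z^2}{4}\Big),\\
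\nabla(\alpha,z,w)&:=\rho(\alpha,z,w)+\rho(\alpha,z,1-w).
\end{align*}
Here ${}_1F_1(a;c;x)=\sum_{j\ge0}\frac{(a)_jx^j}{(c)_j\,j!}$ and $(a)_j=a(a+1)\cdots(a+j-1)$. Our main purpose is to give a simpler proof of the following result \cite[Theorem 1.2]{dixit}.

\begin{theorem}\label{T1}
For all $z\in\mathbb{C}$ and all $\alpha,\beta>0$ with $\alpha\beta=1$,
\begin{align*}
&\sqrt{\alpha}\bigg(\frac{e^{-\frac{z^2}{8}}}{2\alpha}-e^{\frac{z^2}{8}}\sum_{n=1}^{\infty}e^{-\pi\alpha^2n^2}\cos(\sqrt{\pi}\alpha nz)\bigg)\\
&\qquad=\sqrt{\beta}\bigg(\frac{e^{\frac{z^2}{8}}}{2\beta}-e^{-\frac{z^2}{8}}\sum_{n=1}^{\infty}e^{-\pi\beta^2n^2}\cosh(\sqrt{\pi}\beta nz)\bigg)\\
&\qquad=\frac{1}{\pi}\int_{0}^{\infty}\frac{\Xi(t/2)}{1+t^2}\,\nabla\Big(\alpha,z,\frac{1+it}{2}\Big)\,dt.
\end{align*}
\end{theorem}

Our proof also covers the three analogues in \cite[Theorems 1.3--1.5]{dixit}. At $z=0$, the first of them is an identity of Hardy \cite{hardy}, in the form given by Koshliakov \cite{kosh}.

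\begin{theorem}\label{T2}
Let $\psi=\Gamma'/\Gamma$. With $z,\alpha,\beta$ as in Theorem \ref{T1},
\begin{align*}
&\sqrt{\alpha}e^{\frac{z^2}{8}}\int_{0}^{\infty}(\psi(x+1)-\log x)e^{-\pi\alpha^2x^2}\cos(\sqrt{\pi}\alpha xz)\,dx\\
&\qquad=\sqrt{\beta}e^{-\frac{z^2}{8}}\int_{0}^{\infty}(\psi(x+1)-\log x)e^{-\pi\beta^2x^2}\cosh(\sqrt{\pi}\beta xz)\,dx\\
&\qquad=\int_{0}^{\infty}\frac{\Xi(t/2)}{1+t^2}\,\frac{\nabla(\alpha,z,\frac{1+it}{2})}{\cosh\frac12\pi t}\,dt.
\end{align*}
\end{theorem}

The second extends a formula of Ferrar \cite{ferrar} for the modified Bessel function $K_0$.

\begin{theorem}\label{T3}
With $z,\alpha,\beta$ as in Theorem \ref{T1},
\begin{align*}
&\sqrt{\alpha}e^{\frac{z^2}{8}}\int_{0}^{\infty}e^{-\frac{\alpha^2y^2}{4\pi}}\cos\Big(\frac{\alpha yz}{2\sqrt{\pi}}\Big)\bigg(\sum_{n=1}^{\infty}K_{0}(ny)-\frac{\pi}{2y}\bigg)dy\\
&\qquad=\sqrt{\beta}e^{-\frac{z^2}{8}}\int_{0}^{\infty}e^{-\frac{\beta^2y^2}{4\pi}}\cosh\Big(\frac{\beta yz}{2\sqrt{\pi}}\Big)\bigg(\sum_{n=1}^{\infty}K_{0}(ny)-\frac{\pi}{2y}\bigg)dy\\
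&\qquad=-\frac{1}{2\sqrt{\pi}}\int_{0}^{\infty}\Gamma\Big(\frac{1+it}{4}\Big)\Gamma\Big(\frac{1-it}{4}\Big)\frac{\Xi(t/2)}{1+t^2}\,\nabla\Big(\alpha,z,\frac{1+it}{2}\Big)\,dt.
\end{align*}
\end{theorem}

The third extends an evaluation of Ramanujan \cite{ram}.

\begin{theorem}\label{T4}
For all $z\in\mathbb{C}$ and $\alpha>0$,
\begin{align*}
&\alpha^{-\frac12}e^{-\frac{z^2}{8}}-4\pi\alpha^{\frac12}e^{\frac{z^2}{8}}\int_{0}^{\infty}\frac{xe^{-\pi\alpha^2x^2}\cos(\sqrt{\pi}\alpha xz)}{e^{2\pi x}-1}\,dx\\
&\qquad=\frac{1}{8\pi^{3/2}}\int_{-\infty}^{\infty}\Gamma\Big(\frac{-1+it}{4}\Big)\Gamma\Big(\frac{-1-it}{4}\Big)\Xi\Big(\frac t2\Big)\rho\Big(\alpha,z,\frac{3+it}{2}\Big)\,dt.
\end{align*}
\end{theorem}

The proofs in \cite{dixit} start from the $\Xi$-integral and move it into the half-plane where the Dirichlet series of $\zeta$ converges. This requires a residue and a bound for the integrand throughout a strip. The bound rests on Stirling's formula, the growth of $\zeta$, and the asymptotics of ${}_1F_1$ for a large complex parameter. In Theorems \ref{T2} and \ref{T3} the pole is double, and its residue contains a ${}_2F_2$ series that must be removed by a further calculation. Contours are also moved in the later extension of Theorem \ref{T1} by Ribeiro and Yakubovich \cite{ry} and in Patkowski's Bessel analogue \cite{pat2}. Dixit, Robles, Roy and Zaharescu \cite{drrz} generalized the theta, Hardy and Ferrar identities to pairs of Fourier cosine transforms. Parseval's formula is used for related identities by Dixit and Moll \cite{dm}, and by Patkowski \cite{pat1}, who deduces Hardy's identity from the known Mellin transform of $\psi(x+1)-\log x$.

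We start instead from the theta series. The first expression in Theorem \ref{T1} is an integral minus a sum, and on the critical line $\zeta(s)$ is itself the limit of a sum minus an integral. So the two can be compared on that line directly. The only decay needed is that of the Fourier transform of a Schwartz function.

The closest earlier idea is M\"untz's formula \cite{muntz}, \cite[\S2.11]{titch}: in the critical strip, replacing a suitable $f(x)$ by $\sum_{n\ge1}f(nx)-x^{-1}\int_0^\infty f$ multiplies its Mellin transform by $\zeta$. See \cite{bd,burnol,yak} for modern accounts. The first equality in \eqref{key} below is an inverted form of that formula, and we do not claim it as new. We do not assume it either. By inverting before summing, we need to sum only a power of $x$, and no estimate for the theta series is required.

Sections 2 and 3 contain one lemma each, and Section 4 combines them to prove Theorem \ref{T1}. Sections 5, 6 and 7 treat the three analogues, and Section 8 contains some remarks.

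\section{Preliminary results}
Throughout the paper, $t$ is real and
\begin{equation*}
s:=\frac{1+it}{2},
\end{equation*}
so that $t\mapsto-t$ corresponds to $s\mapsto1-s$. By the definition of $\Xi$,
\begin{equation}\label{Lam}
\Lambda(s):=\pi^{-s/2}\Gamma\Big(\frac s2\Big)\zeta(s)=-\frac{8\,\Xi(t/2)}{1+t^2}.
\end{equation}

Besides Fourier inversion, the proof of Theorem \ref{T1} quotes two textbook identities, both of which are also used in \cite{dixit}. One is the functional equation $\Lambda(s)=\Lambda(1-s)$ \cite[Chapter II]{titch}, which says that $\Xi$ is even. The other is Kummer's transformation ${}_1F_1(a;c;x)=e^x{}_1F_1(c-a;c;-x)$ \cite[(4.1.11)]{aar}, which for $\alpha\beta=1$ gives
\begin{equation}\label{kummer}
\rho(\alpha,z,w)=\alpha^{\frac12-w}e^{\frac{z^2}{8}}\,{}_1F_1\Big(\frac w2;\frac12;-\frac{z^2}{4}\Big)=\rho(\beta,iz,1-w).
\end{equation}
Suppose that $W(t)$ is even and $W(t)\rho(\alpha,z,s)$ is integrable. Pairing $t$ with $-t$ and then using \eqref{kummer}, we get
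\begin{equation}\label{fold}
\int_{-\infty}^{\infty}W(t)\rho(\alpha,z,s)\,dt=\int_0^\infty W(t)\nabla(\alpha,z,s)\,dt=\int_0^\infty W(t)\nabla(\beta,iz,s)\,dt.
\end{equation}

For a function $f$ of $u>0$, write
\begin{equation*}
D_N(f):=\sum_{n=1}^{N}f(n)-\int_0^Nf(u)\,du,\qquad D(f):=\lim_{N\to\infty}D_N(f),
\end{equation*}
whenever these exist. The following fact is classical.

\begin{lemma}\label{L1}
We have $D(u^{-s})=\zeta(s)$, and $|D_N(u^{-s})|\le1+2|s|$ for all $N\geq1$.
\end{lemma}

\begin{proof}
For $n\ge2$ and $\re w>0$, let $a_n(w):=\int_{n-1}^n(n^{-w}-u^{-w})\,du$. Since $n^{-w}-u^{-w}=-w\int_u^nv^{-w-1}\,dv$,
\begin{equation*}
|a_n(w)|\le|w|\int_{n-1}^nv^{-\re w-1}\,dv.
\end{equation*}
Hence $\sum_{n\ge2}a_n(w)$ converges locally uniformly in $\re w>0$, and $\sum_{n\ge2}|a_n(s)|\le2|s|$. The sum equals $\zeta(w)-w/(w-1)$ for $\re w>1$, and therefore for $\re w>0$ by analytic continuation. Both claims now follow from
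\begin{equation*}
D_N(u^{-s})=\frac{s}{s-1}+\sum_{n=2}^Na_n(s),\qquad\Big|\frac{s}{s-1}\Big|=1.\qedhere
\end{equation*}
\end{proof}

\section{An integral representation on the critical line}
Fix $\alpha>0$ and $z\in\mathbb{C}$. For $x\geq0$ and $\re w>0$, put
\begin{equation*}
g(x):=\sqrt{\alpha}\,e^{\frac{z^2}{8}}e^{-\pi\alpha^2x^2}\cos(\sqrt{\pi}\alpha xz),\qquad G(w):=\int_0^\infty g(x)x^{w-1}\,dx.
\end{equation*}
This is a known Mellin pair, which we verify directly. The case $m=1$ below is needed only in Section 7.

\begin{lemma}\label{L2}
We have
\begin{equation}\label{G}
G(w)=\tfrac12\pi^{-w/2}\Gamma\Big(\frac w2\Big)\rho(\alpha,z,w).
\end{equation}
For $m\in\{0,1\}$, the function $G(s+m)$ decays faster than any power of $1/|t|$, and
\begin{equation}\label{inv}
x^mg(x)=\frac{1}{4\pi}\int_{-\infty}^{\infty}G(s+m)\,x^{-s}\,dt\qquad(x>0).
\end{equation}
\end{lemma}

\begin{proof}
Substitute $y=\sqrt\pi\alpha x$ and expand the cosine. We may integrate term by term because $y^{\re w-1}e^{-y^2}\cosh(|z|y)$ is integrable. Thus
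\begin{equation*}
G(w)=\sqrt\alpha\,e^{\frac{z^2}{8}}(\sqrt\pi\alpha)^{-w}\sum_{j=0}^\infty\frac{(-z^2)^j}{(2j)!}\cdot\frac12\Gamma\Big(\frac w2+j\Big).
\end{equation*}
As $(2j)!=4^jj!\,(\frac12)_j$, the sum is $\frac12\Gamma(\frac w2)\,{}_1F_1(\frac w2;\frac12;-\frac{z^2}{4})$. Now \eqref{kummer} gives \eqref{G}.

Next let $c=m+\frac12$ and $\varphi(v):=e^{cv}g(e^v)$. Every derivative of $\varphi$ is a finite linear combination of the functions $e^{(c+j)v}g^{(j)}(e^v)$, $j\geq0$, and each $g^{(j)}(x)$ is $O(e^{-x})$ on $[0,\infty)$. Since $c>0$, it follows that $\varphi$ is a Schwartz function. So is its Fourier transform $\int_{-\infty}^\infty\varphi(v)e^{itv/2}\,dv=G(s+m)$, and the Fourier inversion formula at $v=\log x$ is \eqref{inv}.
\end{proof}

\section{Proof of Theorem \ref{T1}: The general theta transformation formula}
Apply $D_N$ to \eqref{inv} with $m=0$. Since $|u^{-s}|=u^{-1/2}$ is integrable on $(0,N)$, Fubini's theorem gives
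\begin{equation*}
D_N(g)=\frac1{4\pi}\int_{-\infty}^\infty G(s)\,D_N(u^{-s})\,dt.
\end{equation*}
By Lemmas \ref{L1} and \ref{L2}, the integrand is dominated by the integrable function $(1+2|s|)|G(s)|$. Letting $N\to\infty$, and then using \eqref{G} and \eqref{Lam}, we obtain
\begin{equation}\label{key}
\sum_{n=1}^\infty g(n)-\int_0^\infty g(u)\,du=\frac1{4\pi}\int_{-\infty}^\infty G(s)\zeta(s)\,dt=-\frac1\pi\int_{-\infty}^\infty\frac{\Xi(t/2)}{1+t^2}\,\rho(\alpha,z,s)\,dt,
\end{equation}
with absolute convergence. By \eqref{G}, $\int_0^\infty g(u)\,du=G(1)=e^{-z^2/8}/(2\sqrt\alpha)$. Hence the left side of \eqref{key} is the negative of the first expression in the theorem, and by \eqref{fold} the right side is the negative of the third. Replacing $(\alpha,z)$ by $(\beta,iz)$ turns the first expression into the second and, by \eqref{fold}, leaves the third unchanged. \qed

\section{The generalized formula of Hardy}
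Each analogue pairs $g$ with a function that is again a sum minus an integral. One lemma justifies the interchanges in all three cases. From here on, $D$ and $D_N$ always act on the variable $u$.

\begin{lemma}\label{L3}
Let $k(x,u)\ge0$ be continuous on $(0,\infty)^2$ and nonincreasing in $u$. Suppose that $\int_0^\infty x^{-1/2}k(x,u)\,dx=Cu^{-1/2}$ for a finite constant $C$. Then $\kappa(x):=D(k(x,u))$ exists for almost every $x$, and for $m\in\{0,1\}$,
\begin{equation*}
\int_0^\infty x^mg(x)\kappa(x)\,dx=\frac1{4\pi}\int_{-\infty}^\infty G(s+m)\,D\bigg(\int_0^\infty x^{-s}k(x,u)\,dx\bigg)dt,
\end{equation*}
both sides converging absolutely.
\end{lemma}

\begin{proof}
Put $b(x):=\int_0^1k(x,u)\,du$, so that $\int_0^\infty x^{-1/2}b(x)\,dx=2C$. We have
\begin{equation*}
\int_n^{n+1}k(x,u)\,du\le k(x,n)\le\int_{n-1}^nk(x,u)\,du.
\end{equation*}
So wherever $b(x)$ is finite, $D_N(k(x,u))$ is nonincreasing in $N$ and lies in $[-b(x),0]$. Thus $\kappa$ exists almost everywhere and $|\kappa|\le b$. Fubini's theorem for finite $N$, followed by dominated convergence, gives
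\begin{equation*}
\int_0^\infty x^{-s}\kappa(x)\,dx=D\bigg(\int_0^\infty x^{-s}k(x,u)\,dx\bigg).
\end{equation*}
Now multiply \eqref{inv} by $\kappa(x)$ and integrate over $x$. The order of integration may be reversed because $|G(s+m)|x^{-1/2}b(x)$ is integrable in $(x,t)$.
\end{proof}

In each application we compute $\int_0^\infty x^{-s}k(x,u)\,dx$ for all real $t$, and the case $t=0$ verifies the hypothesis of the lemma.

To prove Theorem \ref{T2}, take $k(x,u)=1/(x+u)$. The limit formula $\psi(x+1)=\lim_{N\to\infty}\big(\log N-\sum_{n=1}^N\frac1{x+n}\big)$ and Euler's beta integral give
\begin{equation*}
\kappa(x)=\log x-\psi(x+1),\qquad\int_0^\infty\frac{x^{-s}}{x+u}\,dx=\frac{\pi u^{-s}}{\sin\pi s}=\frac{\pi u^{-s}}{\cosh\frac12\pi t}.
\end{equation*}
By Lemmas \ref{L3} and \ref{L1}, the first expression in the theorem is
\begin{equation*}
-\int_0^\infty g(x)\kappa(x)\,dx=-\frac14\int_{-\infty}^\infty\frac{G(s)\zeta(s)}{\cosh\frac12\pi t}\,dt=\int_{-\infty}^\infty\frac{\Xi(t/2)}{1+t^2}\,\frac{\rho(\alpha,z,s)}{\cosh\frac12\pi t}\,dt.
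\end{equation*}
Formula \eqref{fold} completes the proof, as in Section 4. \qed

\section{The generalized formula of Ferrar}
The function $K_0(y)=\int_0^\infty e^{-y\cosh v}\,dv$ is positive and decreasing, and \cite[\S13.21]{watson}
\begin{equation*}
\int_0^\infty y^{w-1}K_0(y)\,dy=2^{w-2}\Gamma^2\Big(\frac w2\Big)\qquad(\re w>0).
\end{equation*}
Take $k(x,u)=K_0(2\pi xu)$. The cases $w=1$ and $w=1-s$ give
\begin{equation*}
\kappa(x)=\sum_{n=1}^\infty K_0(2\pi nx)-\frac1{4x},\qquad\int_0^\infty x^{-s}k(x,u)\,dx=\frac{(\pi u)^{s-1}}{4}\Gamma^2\Big(\frac{1-s}2\Big).
\end{equation*}
Lemma \ref{L1}, with $-t$ in place of $t$, gives $D(u^{s-1})=\zeta(1-s)$. Put $y=2\pi x$ in the first expression in Theorem \ref{T3}. By Lemma \ref{L3} and \eqref{G}, it becomes
\begin{align*}
2\pi\int_0^\infty g(x)\kappa(x)\,dx&=\frac18\int_{-\infty}^\infty G(s)\,\pi^{s-1}\Gamma^2\Big(\frac{1-s}2\Big)\zeta(1-s)\,dt\\
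&=\frac1{16\sqrt\pi}\int_{-\infty}^\infty\Gamma\Big(\frac s2\Big)\Gamma\Big(\frac{1-s}2\Big)\Lambda(1-s)\,\rho(\alpha,z,s)\,dt.
\end{align*}
Since $\Lambda(1-s)=-8\,\Xi(t/2)/(1+t^2)$, Theorem \ref{T3} follows from \eqref{fold}. \qed

\section{The generalized formula of Ramanujan}
Take $k(x,u)=e^{-2\pi xu}$, for which
\begin{equation*}
\kappa(x)=\frac1{e^{2\pi x}-1}-\frac1{2\pi x},\qquad\int_0^\infty x^{-s}k(x,u)\,dx=(2\pi u)^{s-1}\Gamma(1-s).
\end{equation*}
Recall that $2\int_0^\infty g(x)\,dx=\alpha^{-1/2}e^{-z^2/8}$. By Lemma \ref{L3} with $m=1$, the left side in Theorem \ref{T4} is therefore
\begin{equation}\label{ramint}
-4\pi\int_0^\infty xg(x)\kappa(x)\,dx=-\int_{-\infty}^\infty G(s+1)(2\pi)^{s-1}\Gamma(1-s)\zeta(1-s)\,dt.
\end{equation}
The duplication formula $\Gamma(1-s)=2^{-s}\pi^{-1/2}\Gamma(\frac{1-s}2)\Gamma(1-\frac s2)$ and the functional equation give
\begin{equation*}
(2\pi)^{s-1}\Gamma(1-s)\zeta(1-s)=\tfrac12\pi^{\frac s2-1}\Gamma\Big(1-\frac s2\Big)\Lambda(s).
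\end{equation*}
By \eqref{G} and $\Gamma(w+1)=w\Gamma(w)$, the integrand on the right of \eqref{ramint} equals
\begin{equation*}
\frac{\Gamma(\frac{s+1}2)\Gamma(1-\frac s2)}{4\pi^{3/2}}\,\Lambda(s)\rho(\alpha,z,s+1)=-\frac{\Gamma(\frac{s-1}2)\Gamma(-\frac s2)}{8\pi^{3/2}}\,\xi(s)\rho(\alpha,z,s+1).
\end{equation*}
Writing $s=\frac{1+it}2$ gives Theorem \ref{T4}. \qed

\section{Concluding remarks}
The functional equation was not used in \eqref{key}. In the proof of Theorem \ref{T1} it serves only to fold the integral in half. An input of this strength is unavoidable, since \eqref{jacobi}, \eqref{key} at $z=0$, and the uniqueness of Fourier transforms together imply that $\Xi$ is even.

The proofs also work for complex $\alpha$ with $|\arg\alpha|<\pi/4$, with principal values for the powers. In that sector the bounds $g^{(j)}(x)=O(e^{-x})$ still hold, and \eqref{G} persists because both sides are analytic in $\alpha$.

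The paper \cite{dixit} ends with a conditional identity connecting the M\"obius function with the zeros of $\zeta$. It contains no $\Xi$-integral, and we have not treated it here.

\end{document}
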